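# A short proof that the Brink–Schwarz superparticle is covariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getzler and Pohorence proved that the Batalin–Vilkovisky action of the superparticle extends to a global covariant field theory. Their proof rests on a vanishing theorem for Batalin–Vilkovisky cohomology, obtained from spectral sequences. We give a proof that needs neither. The equation can be solved inside a Lie algebra of quadratic functionals, and one Clifford relation shows that this Lie algebra is contractible. The solution is given by an explicit recursion and is automatically supersymmetric.

## 1. Introduction

Let $S$ be the Batalin–Vilkovisky (BV) action of the Brink–Schwarz superparticle [BS], found by Lindström, Roček, Siegel, van Nieuwenhuizen and van de Ven [LRSVV]. Covariance in the sense of Getzler [G] means that $S$ extends to a power series $S_u=S+O(u)$ satisfying

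$$\delta S_u+\tfrac12(S_u,S_u)=-uD. \tag{1}$$

Here $D$ generates translation along the worldline, and $\delta$ is the Thom–Whitney differential of a cover of the region of nonzero momentum.

**Previous work.** The existence of $S_u$ is the main theorem of Getzler and Pohorence [GP, Theorem 6.2]. I know of no other proof. Theirs has two main parts.

- They show that the BV cohomology sheaves of functionals vanish below degree $-1$. This uses an auxiliary filtration, four pages of a spectral sequence, Boardman's convergence theorem and a long exact sequence.
- They write down the coefficient of $u$ and verify it by a calculation with antisymmetrized products of gamma matrices.

The higher coefficients then exist by obstruction theory. In [GP, §7], a further spectral sequence shows that the solution can be chosen supersymmetric, and Lorentz invariant up to homotopy.

**What is new.** We replace both parts by one observation. On functionals *quadratic* in the composite spinors $\Psi_n$ of [GP], the full BV differential has an explicit contracting homotopy (Lemma 3). This proves the same theorem, with the same action, cover and algebraic dependence on momentum. It also gives a formula for every coefficient of $S_u$, and the two symmetry statements follow in a few lines. The vanishing theorem of [GP] is neither used nor reproved.

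Several ingredients come from [GP]: the $\Psi_n$ and the algebra they generate, the identity in Lemma 1, and the weights $t_i/p_{\alpha_i}$ used in gluing. They also contract $p_\mu\gamma^\mu$ by Clifford multiplication, on the light cone, to compute one page of their spectral sequence. Our point is that on the $\Psi_n$ this contraction works exactly, for the whole differential, on and off the cone.

No result of [GP] is assumed. Section 2 gives the definitions, Section 3 is the proof, and Section 4 treats the symmetries. The appendix checks the defining properties of the action, which [GP] states without proof.

## 2. Definitions and statement

### Fields and functionals

Let $\mathbb S_\pm$ be the Majorana–Weyl spinors of $\mathbb R^{9,1}$. The real matrices $\gamma^\mu:\mathbb S_\pm\to\mathbb S_\mp$ satisfy $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2\eta^{\mu\nu}$. They are self-adjoint for the invariant symmetric form $\langle\, ,\rangle$ that pairs $\mathbb S_+$ with $\mathbb S_-$. In $\langle a,b\rangle$, components are multiplied in the order written.

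The fields are:

- $x^\mu$, $p_\mu$ and the invertible field $e$, all even and of ghost number $0$;
- $c$, odd and of ghost number $1$;
- spinors $\theta_n$ for $n\ge0$, of ghost number $n$, parity $n+1$ and chirality $(-1)^n$.

Each field $\xi$ has an antifield $\xi^+$ of opposite parity and of ghost number $-1-\operatorname{gh}\xi$. We write $\partial$ for the worldline derivative and work over $M_0=\{(x,p):p\ne0\}$, with functions analytic in $x$ and algebraic in $p$.

The *weight* of a monomial in the fields, antifields and their derivatives is minus the total ghost number of its factors of negative ghost number. A *density* of given ghost number is a series with finitely many terms of each weight. Equivalently, we complete with respect to the ideals generated by the elements of ghost number $\le-k$. The completion is therefore unaffected by changes of generators that preserve ghost number, and every homogeneous derivation extends to it.

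The sheaf $\mathcal F$ of *functionals* $\int f$ consists of densities modulo total derivatives. The left variational derivatives
$$f_\xi=\sum_{\ell\ge0}(-\partial)^\ell\frac{\partial f}{\partial(\partial^\ell\xi)}$$
and $f_{\xi^+}$ depend only on $\int f$. The Hamiltonian vector field $V_f$ is the derivation commuting with $\partial$ such that
$$V_f\,\xi^+=(-1)^{(|f|+1)|\xi|}f_\xi,\qquad V_f\,\xi=(-1)^{(|f|+1)|\xi|+|f|}f_{\xi^+}.$$
The antibracket is
$$\Big(\int f,\int f'\Big)=\int V_f f'=\sum_\xi\int\big(\pm f_\xi\, f'_{\xi^+}\pm f_{\xi^+}f'_\xi\big). \tag{2}$$
We use the standard facts that this is a graded Lie bracket of degree $1$ and that $\int f\mapsto V_f$ preserves brackets [G, §3].

The functional
$$D=\int\Big(x^+_\mu\partial x^\mu+p^{+\mu}\partial p_\mu-e\,\partial e^++c^+\partial c+\sum_{n\ge0}\langle\theta_n^+,\partial\theta_n\rangle\Big)$$
has Hamiltonian vector field $-\partial$, so it is central.

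### The action

Call $p,x^+,e^+,c^+$ the *background variables*. No two of them form a field–antifield pair. Put $P=p_\mu\gamma^\mu$, $X=x^+_\mu\gamma^\mu$ and $\varepsilon_n=(-1)^{n(n+1)/2}$. Define spinors $\Psi_n$ of ghost number $n\in\mathbb Z$ by
$$\begin{aligned}
\Psi_n&=\partial\theta_n+(-1)^{n+1}X\theta_{n+1}+2c^+\theta_{n+2}&&(n\ge0),\\
\Psi_{-1}&=\theta_0^++\tfrac12X\theta_0+2c^+\theta_1,\\
\Psi_{-n-1}&=\varepsilon_n\theta_n^+&&(n\ge1).
\end{aligned} \tag{3}$$
The action is $S=\int(S_0+S')$, where
$$S_0=p_\mu\partial x^\mu-\tfrac12e\,p^2+(\partial e^+-x^+\!\cdot p)\,c$$
is the Lagrangian of the ordinary particle and
$$\begin{aligned}
S'={}&\sum_{n\ge0}\Big(\langle\theta_n^+,P\theta_{n+1}\rangle+2e^+\langle\theta_n^+,\theta_{n+2}\rangle\Big)+\big\langle-\tfrac12P\theta_0+2e^+\theta_1,\Psi_0\big\rangle\\
&+(x^+\!\cdot p)\langle\theta_0,\theta_1\rangle+(c^+p_\mu+e^+x^+_\mu)\big(\langle\theta_1,\gamma^\mu\theta_1\rangle+\langle\theta_0,\gamma^\mu\theta_2\rangle\big).
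\end{aligned} \tag{4}$$
Write $s=V_S$. On the background variables only $S_0$ contributes:
$$sp=0,\qquad sx^+=-\partial p,\qquad se^+=-\tfrac12p^2,\qquad sc^+=\partial e^+-x^+\!\cdot p. \tag{5}$$

In [GP] the action is specified by requiring that $S'$ involve only spinors and background variables, and that
$$(S,S)=0,\qquad s\Psi_n=(-1)^{n+1}P\Psi_{n+1}-2e^+\Psi_{n+2}\quad(n\in\mathbb Z). \tag{6}$$
The appendix confirms that (4) is this action.

### The Thom–Whitney complex

Cover $M_0$ by the sets $U_\alpha=\{p_\alpha\ne0\}$, $0\le\alpha\le9$, and write $U_{\alpha_0\dots\alpha_k}$ for their intersections. Let $(\Omega_k,\delta)$ be the polynomial de Rham complex of the $k$-simplex, with barycentric coordinates $t_0,\dots,t_k$.

The Thom–Whitney complex $\mathfrak F$ [S; G, §5] consists of the families
$$f_{\alpha_0\dots\alpha_k}\in\Omega_k\otimes\mathcal F(U_{\alpha_0\dots\alpha_k})$$
with the following property. For each order-preserving map $\phi:[j]\to[k]$, the form $\phi^*f_{\alpha_0\dots\alpha_k}$ is the restriction of $f_{\alpha_{\phi(0)}\dots\alpha_{\phi(j)}}$. Here $\phi^*t_i=\sum_{\phi(l)=i}t_l$.

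It is graded by form degree plus ghost number. With $\delta$, the antibracket and the Koszul sign rule, it is a differential graded Lie superalgebra. Global functionals are $\delta$-closed elements of $\mathfrak F$. Let $u$ be an even variable of degree $2$.

**Theorem.** *There are elements $G_n\in\mathfrak F^{-2n-2}$ such that $S_u=S+\sum_{n\ge0}u^{n+1}G_n$ satisfies (1).*

## 3. The proof

### Step 1. The particle's solution leaves a quadratic error

For the ordinary particle, (1) is solved by $\int S_0+uG$, where
$$G=\int\big(x^+_\mu p^{+\mu}+ec^+\big)$$
(see [G, §1]). We try the same $G$ for the superparticle.

**Lemma 1.** *We have $(G,G)=0$ and*
$$W:=D+(G,S)=\int\sum_{n\ge0}\varepsilon_n\langle\Psi_{-n-1},\Psi_n\rangle .$$

*Proof.* The odd derivation $g=V_G$ is given by
$$gx=p^+,\qquad gp=-x^+,\qquad gc=-e,\qquad ge^+=c^+, \tag{7}$$
and it kills the other fields and antifields. Hence $(G,G)=0$ and $g\Psi_n=0$. Next,
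$$gS_0=-x^+_\mu\partial x^\mu+p_\mu\partial p^{+\mu}+e\,\partial e^++c\,\partial c^+ .$$
After integration by parts this cancels the first four terms of $D$. Since $g$ kills both $x^+\!\cdot p$ and $c^+p_\mu+e^+x^+_\mu$, it kills the second line of (4). The first line gives
$$gS'=\sum_{n\ge0}\langle\theta_n^+,\Psi_n-\partial\theta_n\rangle+\langle\Psi_{-1}-\theta_0^+,\Psi_0\rangle .$$
Adding the last term of $D$ gives the formula. ∎

### Step 2. Quadratic functionals form a Lie algebra

The substitution (3) is triangular: $\partial^\ell\Psi_n$ replaces $\partial^{\ell+1}\theta_n$, and $\partial^\ell\Psi_{-n-1}$ replaces $\partial^\ell\theta_n^+$. So we may take the $\partial^\ell\Psi_n$ and the undifferentiated $\theta_n$ as free spinor generators, and compute weights in these generators.

Fix $U=U_{\alpha_0\dots\alpha_k}$. Consider the densities built from the background variables, the $\Psi_n$, their derivatives, and the $p_{\alpha_i}^{-1}$. Let $B_j$ consist of those that are homogeneous of degree $j$ in the $\partial^\ell\Psi_n$. Let $L(U)$ be the image of $B_2$ in $\mathcal F(U)$. By Lemma 1, $W\in L(U)$.

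**Lemma 2.** *The space $L(U)$ is closed under $s$, $g$ and the antibracket. Moreover, $L(U)=B_2/\partial B_2$.*

*Proof.* Closure under $s$ and $g$ follows from (5), (6) and (7).

For $f\in B_2$, let $E_n\in B_1$ be its variational derivative with respect to $\Psi_n$. The chain rule and (3) give, for $n\ge0$,
$$f_{\theta_n^+}=\varepsilon_nE_{-n-1},\qquad f_{\theta_n}=-\partial E_n+a_nXE_{n-1}+b_nc^+E_{n-2}, \tag{8}$$
where $a_n,b_n$ are real constants whose values do not matter. These expressions lie in $B_1$. For $f,f'\in B_2$, only the spinors contribute to (2), because no two background variables are paired. Thus the bracket lies in $L(U)$.

Finally, suppose $\int f=0$, so that the expressions (8) vanish. Then $E_n=0$ for $n<0$. The map $\partial$ is injective on $B_1$, as one sees from the highest derivative of $\Psi$ in each weight. So (8) gives $E_0=0$, $E_1=0,\dots$ in turn. Euler's identity and integration by parts, applied in each weight, now give $2f\equiv\sum_n\langle\Psi_n,E_n\rangle=0$ modulo $\partial B_2$. ∎

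### Step 3. This Lie algebra is contractible

Let $\mathfrak L\subset\mathfrak F$ consist of the families with values in the spaces $L(U)$. Put $d=\delta+s$, so that $d^2=0$.

**Lemma 3.** *There is an explicit operator $H$ of degree $-1$ on $\mathfrak L$ with $dH+Hd=1$.*

*Proof.* Suppose $p_\alpha$ is inverted on $U$, and put $q=\eta_{\alpha\nu}\gamma^\nu/(4p_\alpha)$. The Clifford relation gives $qP+Pq=\frac12$. Let $h_\alpha$ be the odd derivation that commutes with $\partial$, kills the background variables, and satisfies
$$h_\alpha\Psi_n=(-1)^nq\,\Psi_{n-1}\qquad(n\in\mathbb Z).$$
By (6), and because $e^+$ is odd,
$$\begin{aligned}
sh_\alpha\Psi_n&=qP\,\Psi_n-2(-1)^ne^+q\,\Psi_{n+1},\\
h_\alpha s\Psi_n&=Pq\,\Psi_n+2(-1)^ne^+q\,\Psi_{n+1}.
\end{aligned}$$
So the derivation $sh_\alpha+h_\alpha s$ multiplies each $\Psi_n$ by $\frac12$. It commutes with $\partial$, and by (5) it kills the background variables. Hence it is the identity on $B_2$. By Lemma 2, $h_\alpha$ descends to $L(U)$, and $sh_\alpha+h_\alpha s=1$ there.

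On $\Omega_k\otimes L(U_{\alpha_0\dots\alpha_k})$ put
$$h=\sum_{i=0}^kt_i\,h_{\alpha_i},\qquad N=\sum_{i=0}^k(\delta t_i)\,h_{\alpha_i}.$$
These operators are compatible with every $\phi^*$, so they act on $\mathfrak L$. Since $\sum t_i=1$,
$$dh+hd=1+N .$$
The left side commutes with $d$, so $N$ does too. Also $N$ raises form degree, so $N^{k+1}=0$ on a $k$-simplex. Therefore
$$H=h\,(1+N)^{-1}=h\sum_{j\ge0}(-N)^j$$
is well defined and satisfies $dH+Hd=1$. ∎

### Step 4. The solution

Define $K_n=-HY_n$ recursively, where
$$Y_0=W,\qquad Y_n=(G,K_{n-1})+\frac12\sum_{i+j=n-1}(K_i,K_j)\quad(n\ge1). \tag{9}$$
By the three lemmas, $K_n\in\mathfrak L^{-2n-2}$. Set
$$S_u=S+uG+\sum_{n\ge0}u^{n+1}K_n. \tag{10}$$

Let $R=\delta S_u+\frac12(S_u,S_u)+uD$. We must show that $R=0$. Using $(S,S)=(G,G)=0$ and Lemma 3, we find
$$R=\sum_{n\ge0}u^{n+1}R_n,\qquad R_n=dK_n+Y_n=H\,dY_n .$$
The Leibniz and Jacobi identities and the centrality of $D$ give the Bianchi identity
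$$\delta R+(S_u,R)=0 .$$
Suppose $R_m=0$ for all $m<n$. The coefficient of $u^{n+1}$ in the Bianchi identity is then $dR_n=0$. But $dR_n=dY_n$, so $R_n=H\,dY_n=0$.

By induction $R=0$. This proves the theorem, with $G_0=G+K_0$ and $G_n=K_n$ for $n\ge1$. ∎

## 4. Symmetries

The same construction gives both refinements in [GP, §7]. Supersymmetry is generated by the functionals
$$Q_\zeta=\int\big\langle\zeta,\theta_0^+-\tfrac12X\theta_0\big\rangle,\qquad\zeta\in\mathbb S_+.$$

**Corollary 1.** *The solution (10) satisfies $(Q_\zeta,S_u)=0$.*

*Proof.* The Hamiltonian vector field of $Q_\zeta$ is odd. It sends $\theta_0$ to $-\zeta$ and $\theta_0^+$ to $-\frac12X\zeta$, and it kills all other fields and antifields except $x$. By (3) it kills every $\Psi_n$. Hence it kills $G$ and all of $\mathfrak L$. Finally, (11) and (12) in the appendix give
$$s\big(\theta_0^+-\tfrac12X\theta_0\big)=\partial(P\theta_0-2e^+\theta_1),$$
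so $(Q_\zeta,S)=0$. ∎

Let $(C,d_C)$ be the Chevalley–Eilenberg algebra of $\mathfrak{so}(9,1)$, with generators $\epsilon^a$. Let $M_a$ be the functionals generating the linear Lorentz action on the fields and antifields, and put $M=\epsilon^aM_a$. That they define a Lie algebra action is expressed by $d_CM+\frac12(M,M)=0$.

**Corollary 2.** *There are supersymmetric elements $G_n(\epsilon)\in(C\otimes\mathfrak F)^{-2n-2}$, with $G_n(0)=G_n$, such that $S_u(\epsilon)=S+M+\sum_n u^{n+1}G_n(\epsilon)$ satisfies*
$$(d_C+\delta)S_u(\epsilon)+\tfrac12\big(S_u(\epsilon),S_u(\epsilon)\big)=-uD .$$

*Proof.* Repeat Steps 3 and 4 in $C\otimes\mathfrak L$, replacing $\delta$ by $d_C+\delta$ and $S$ by $S+M$.

Since $S$ and $G$ are Lorentz invariant, $S+M$ satisfies the Maurer–Cartan equation and $W$ is unchanged. The operator $\operatorname{ad}M$ preserves $C\otimes\mathfrak L$, because the background variables and the $\Psi_n$ transform linearly.

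In Lemma 3, $N$ becomes $N+[\operatorname{ad}M,h]$. This raises the sum of form degree and $C$-degree, so it is still nilpotent on each simplex. The rest of the argument, and the proof of supersymmetry of the coefficients, are unchanged. ∎

## Appendix. The action

We verify that (4) satisfies (6) and is determined by it. We use $PX+XP=2\,x^+\!\cdot p$ throughout.

**The formula for $s\Psi_n$.** The terms of (4) that contain no $\theta_n^+$ expand to
$$\begin{aligned}
&-\tfrac12\langle\theta_0,P\partial\theta_0\rangle-2\langle\partial\theta_0,e^+\theta_1\rangle-\tfrac12\langle\theta_0,XP\theta_1\rangle+\langle\theta_0,e^+X\theta_2\rangle\\
&\qquad+\langle\theta_1,(c^+P-e^+X)\theta_1\rangle+4\langle\theta_1,e^+c^+\theta_2\rangle .
\end{aligned}$$
Taking variational derivatives of (4) gives
$$\begin{aligned}
s\theta_n&=(-1)^{n+1}P\theta_{n+1}-2e^+\theta_{n+2},\\
s\theta_0^+&=P\partial\theta_0+\tfrac12(\partial P)\theta_0-2\partial(e^+\theta_1)+\tfrac12XP\theta_1-e^+X\theta_2,\\
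s\theta_1^+&=P\Psi_{-1}+2e^+\Psi_0,\\
s\theta_2^+&=P\theta_1^++2e^+\Psi_{-1},\\
s\theta_m^+&=P\theta_{m-1}^++2e^+\theta_{m-2}^+\qquad(m\ge3).
\end{aligned} \tag{11}$$
The last three lines are the required formula for $n\le-2$, since $\varepsilon_m=(-1)^m\varepsilon_{m-1}=-\varepsilon_{m-2}$.

For $n=-1$, add to $s\theta_0^+$ the two expressions
$$\begin{aligned}
s(\tfrac12X\theta_0)&=-\tfrac12(\partial P)\theta_0+\tfrac12XP\theta_1-e^+X\theta_2,\\
s(2c^+\theta_1)&=2(\partial e^+-x^+\!\cdot p)\theta_1+2c^+P\theta_2-4e^+c^+\theta_3 .
\end{aligned} \tag{12}$$
The sum is $P\Psi_0-2e^+\Psi_1$, as required.

For $n\ge0$, put $\sigma=(-1)^{n+1}$. By (5) and (11), both sides of the formula equal
$$\sigma P\partial\theta_{n+1}-2e^+\partial\theta_{n+2}-PX\theta_{n+2}+2\sigma(c^+P-e^+X)\theta_{n+3}-4e^+c^+\theta_{n+4}.$$

**The master equation.** By (5), $s^2$ kills the background variables. The formulas for $s\theta_n$ and $s\Psi_n$, together with $P^2=p^2=-2\,se^+$, give $s^2\theta_n=0$ and $s^2\Psi_n=0$. By (3), also $s^2\theta_n^+=0$. Since $2s^2$ is the Hamiltonian vector field of $(S,S)$, all spinor variational derivatives of $(S,S)$ vanish.

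We have $V_{S_0}S_0=-\frac12\partial(p^2c)$, and only spinors contribute to the bracket of $\int S'$ with itself. So $(S,S)$ is homogeneous of degree two in the spinors, and Euler's identity gives $(S,S)=0$.

**Uniqueness.** We understand $S'$ to vanish when the spinors do. Let $V$ be the Hamiltonian vector field of the difference of two such actions satisfying (6). It kills the background variables and all the $\Psi_n$, so
$$\partial(V\theta_n)=\pm X\,V\theta_{n+1}-2c^+V\theta_{n+2}.$$
Compute weights in the original generators, and take the least weight occurring in any $V\theta_n$. The component of that weight is killed by $\partial$, hence is constant. This is impossible in ghost number $n+1>0$. So every $V\theta_n$ is zero, and by (3) every $V\theta_n^+$ is zero. By Euler's identity the two actions agree.
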